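\documentclass[envcountsect,envcountsame,runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PP}{\textsf{P}}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1:}}{\qed\par\medskip}

\begin{document}

\title{Multicoloring Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
{\em Multicoloring} asks for the fewest colors with which every vertex of a
graph can receive a demanded number of colors, adjacent vertices receiving
disjoint sets. With demands in binary, the problem is polynomial for treewidth
at most two. For larger fixed treewidth, pseudo-polynomial algorithms and an
approximation scheme were known, but the complexity was open. We settle it: the
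problem is \NP-complete already on planar graphs of treewidth three.
We also show that on graphs of treewidth $k$ the best additive error achievable
in polynomial time is $2^{\Theta(k)}$, unless $\PP=\NP$. The algorithm rounds a
point of a decomposable extension of the stable set polytope, and stays within
$(k+1)2^k$ of the fractional chromatic number, whatever the size of the graph
and of the demands. Finally, the weighted chromatic number is within an additive
constant of its fractional relaxation on a minor-closed class if and only if the
class excludes a planar graph.
\end{abstract}

\section{Introduction}

The subject of this article is the weighted form of vertex coloring.

\vskip.2cm\noindent{\bf Multicoloring.}
Given a graph $G=(V,E)$ and demands $w\in\Z_+^V$ encoded in binary, find the
least $r$ for which there are sets $C(v)\subseteq[r]:=\{1,\dots,r\}$ with
\begin{equation}\label{eq:multi}
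|C(v)|=w_v\quad(v\in V),\qquad C(u)\cap C(v)=\emptyset\quad(uv\in E)\ .
\end{equation}
Such sets form an {\em $r$-multicoloring}, and the least $r$ is the
{\em weighted chromatic number} $\chi(G,w)$. The problem models channel
assignment and preemptive scheduling of conflicting jobs, see
\cite{HK04,MR00}. In these applications the demands can be far larger than the
number $n$ of vertices.

\smallskip
Let $S\subseteq\{0,1\}^V$ be the set of indicators of independent sets of $G$.
An $r$-multicoloring is a choice of $r$ members of $S$ with sum $w$. Allowing
real multiplicities gives the {\em fractional chromatic number}
$$\chi_f(G,w)\ :=\ \min\Big\{\sum_{s\in S}\lambda_s\ \Big|\
 \sum_{s\in S}\lambda_s s\geq w,\ \lambda\geq0\Big\}\ \leq\ \chi(G,w)\ .$$
We call $\chi(G,w)-\lceil\chi_f(G,w)\rceil$ the {\em gap}. Rounding up a basic
optimal solution shows that the gap is at most $n$.

For treewidth at most two, the problem is well understood. Kilakos and Marcotte
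\cite{KM97} proved that the gap is $0$ on series-parallel graphs, and at most $1$
on graphs with no $4$-wheel minor. Zhou and Nishizeki \cite{ZN04} gave a linear
time algorithm for series-parallel graphs. For any fixed treewidth $k$,
Halld\'orsson and Kortsarz \cite{HK02} gave a polynomial time approximation
scheme, and Ito, Nishizeki and Zhou \cite{INZ03} gave an exact algorithm which is
polynomial in $n$ and the {\em magnitude} of the demands. To our knowledge it has
remained open since then, for every $k\geq3$, whether the problem is polynomial.
We also know of no bound on the gap, or on the additive error of an efficient
algorithm, that depends on $k$ alone.

Our approach comes from the {\em shifted combinatorial optimization} of
Gajarsk\'y, Hlin\v en\'y, Kouteck\'y and Onn \cite{GHKO}, which also concerns
choosing $r$ members of a set $S$ at once. Call a polytope $Q$
{\em decomposable} if, for all positive integers $r$, each integer point of $rQ$
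is a sum of $r$ integer points of $Q$. Their idea is that if the convex hull of
$S$ has a decomposable extension $Q$, then one may forget the $r$ members and
look for a single integer point of $rQ$. With the extension of Kolman, Kouteck\'y
and Tiwary \cite{KKT}, this yields algorithms running in time $r^{f(k)}n$, which
is again pseudo-polynomial for multicoloring. We use the idea in two new ways.
For the algorithm, we obtain the integer point by rounding a fractional one, with
errors that do not accumulate along the tree-decomposition. For the hardness, we
build graphs whose multicolorings correspond to pairs of integer points in a
dilated decomposable polytope, and we do arithmetic on these points.

\vskip.2cm\noindent{\bf Main results and paper organization.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:alg} contains
the positive result.
\begin{itemize}
\item{\bf(Theorem~\ref{thm:alg}) } On graphs of treewidth $k$, the gap is at most
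$(k+1)(2^k-1)$. Given a tree-decomposition, a multicoloring within this bound is
found in time $2^{O(k)}$ times a polynomial in the input length.
\end{itemize}
In Section~\ref{sec:three} we answer the question of exact solvability, at the
smallest possible treewidth.
\begin{itemize}
\item{\bf(Theorem~\ref{thm:three}) } Multicoloring is \NP-complete on planar
graphs of treewidth at most three.
\end{itemize}
In Section~\ref{sec:lower} we show that Theorem~\ref{thm:alg} is tight in two
respects: the error has to be exponential in $k$, and the theorem extends to no
further minor-closed class.
\begin{itemize}
\item{\bf(Theorem~\ref{thm:hard}, Corollary~\ref{cor:gap}) } For every fixed
$k\geq3$, it is \NP-hard to approximate $\chi(G,w)$ on graphs of treewidth at
most $k$ with additive error $2^{k/2}/(200k)$. The gap on these graphs can exceed
the same number.
\item{\bf(Theorem~\ref{thm:planar}, Corollary~\ref{cor:minor}) } The gap is
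unbounded on planar graphs. Hence it is bounded on a minor-closed class if and
only if the class excludes a planar graph.
\end{itemize}
Section~\ref{sec:concl} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

Algorithms output a multicoloring as a list of independent sets with binary
multiplicities. It is enough to cover each vertex $v$ at least $w_v$ times, since
the surplus can be removed by splitting at most one listed set per vertex.

For fixed $k$, a tree-decomposition of width $k$ is found in linear time when one
exists \cite{Bod96}. Root it and list the vertices $v_1,\dots,v_n$ in order of
first appearance in a top-down traversal. Let $B_i$ consist of the vertices which
precede $v_i$ and lie in its topmost bag, and let $K_i:=B_i\cup\{v_i\}$. Then
$|B_i|\leq k$, $B_1=\emptyset$, and
\begin{enumerate}
\item[(T1)] every neighbor of $v_i$ which precedes it lies in $B_i$;
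\item[(T2)] for each $i>1$ there is $p(i)<i$ with $B_i\subseteq K_{p(i)}$.
\end{enumerate}
In (T2), take the last vertex of $B_i$ as $v_{p(i)}$, or $p(i)=1$ if $B_i$ is
empty. By (T1), greedy coloring partitions $V$ into $k+1$ independent sets.

A chordal graph has a vertex order in which the earlier neighbors of each vertex
form a clique. Coloring greedily in this order shows that a chordal graph has an
$r$-multicoloring whenever each clique has total demand at most $r$. In
particular, its stable set polytope is decomposable.

All our gadgets are made of one small graph. The {\em sun} has three pairwise
adjacent {\em inner vertices} $a,b,c$ and three {\em tips} $a',b',c'$. Its
remaining edges are those of the {\em outer triangles} $\{a',b,c\}$, $\{a,b',c\}$
and $\{a,b,c'\}$. The sun is chordal and outerplanar.

\section{Bounded Treewidth: Constant Additive Error}\label{sec:alg}

\begin{theorem}\label{thm:alg}
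Given a graph $G$, a tree-decomposition of width $k$ and demands $w$, of total
encoding length $L$, one can find in time $2^{O(k)}L^{O(1)}$ a multicoloring with
at most $\lceil\chi_f(G,w)\rceil+(k+1)(2^k-1)$ colors.
\end{theorem}

The proof has two ingredients: a decomposable extension $Q$ of the stable set
polytope, and a way to round points of $rQ$ which loses little at every vertex.

\subsection{A decomposable extension}

For $K\subseteq V$, let $\II(K)$ be the family of independent subsets of $K$.
A {\em table} on $K$ is a function $\mu:\II(K)\to\R_+$, and its {\em mass} is the
sum of its values. Its {\em marginal} on $B\subseteq K$ is the table
$\mu|_B(\beta):=\sum_{\sigma\cap B=\beta}\mu(\sigma)$.

Let $Q$ be the polytope of all tuples $\mu=(\mu_1,\dots,\mu_n)$, where $\mu_i$ is
a table of mass $1$ on $K_i$ and
$$\mu_i|_{B_i}\ =\ \mu_{p(i)}|_{B_i}\qquad(i>1)\ .$$
The dilate $rQ$ is described in the same way with mass $r$. The {\em load} of
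$v_i$ is $\ell_i(\mu):=\sum_{\sigma\ni v_i}\mu_i(\sigma)$. An independent set $I$
gives an integer point $e(I)\in Q$, whose $i$-th table is concentrated on
$I\cap K_i$. The loads of $e(I)$ form the indicator of $I$.

This is the standard junction tree formulation \cite{WJ08}, and the next lemma is
essentially a special case of \cite{KKT}. We include the proof because we need
$r$ in binary.

\begin{lemma}\label{lem:dec}
Every integer point $\nu\in rQ$ can be written as $\sum_j m_je(I_j)$, with
positive integers $m_j$ summing to $r$ and at most $2^{k+1}n$ independent sets
$I_j$. This takes time polynomial in $2^k$, $n$ and $\log r$.
\end{lemma}
\begin{proof}
Let $r>0$. Choose $\sigma_1$ in the support of $\nu_1$. For $i=2,\dots,n$ choose
$\sigma_i$ in the support of $\nu_i$ with
$\sigma_i\cap B_i=\sigma_{p(i)}\cap B_i$, which is possible since the marginals
agree. Let $I:=\{v_i\mid v_i\in\sigma_i\}$. By induction and (T2) we have
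$I\cap K_i=\sigma_i$ for all $i$, so $I$ is independent by (T1). With
$m:=\min_i\nu_i(\sigma_i)$, the point $\nu-me(I)$ is an integer point of
$(r-m)Q$ with smaller support. Repeat with this point.
\qed\end{proof}

\subsection{Rounding by domination}

The obvious way to round is to keep each integer table close to the fractional
one, but then errors can add up along the decomposition. We maintain a one-sided
relation instead. This is in the spirit of linear grouping in bin packing
\cite{FL81}, with sets ordered by inclusion in the place of item sizes.

\begin{definition}[Domination]
A table $\nu$ on $K$ is {\em dominated} by a table $\mu$ on $K$ if there are
numbers $\pi(\tau,\sigma)\geq0$, indexed by pairs $\tau\subseteq\sigma$ in
$\II(K)$, with $\sum_\sigma\pi(\tau,\sigma)=\nu(\tau)$ for all $\tau$ and
$\sum_\tau\pi(\tau,\sigma)=\mu(\sigma)$ for all $\sigma$. We call $\pi$ a
{\em plan}.
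\end{definition}

Domination passes to marginals: to get a plan on $B$, move the value
$\pi(\tau,\sigma)$ to the pair $(\tau\cap B,\sigma\cap B)$ and add up.

\begin{lemma}\label{lem:round}
Given a positive integer $r$ and a rational point $\mu\in rQ$, one can compute an
integer point $\nu\in rQ$ with $\ell_i(\nu)>\ell_i(\mu)-2^k$ for all $i$. The time
is polynomial in $2^k$ and the encoding length of $\mu$.
\end{lemma}
\begin{proof}
We construct integer tables $\nu_1,\dots,\nu_n$ in this order, so that $\nu_i$ is
dominated by $\mu_i$. Fix $i$, and write $B:=B_i$, $v:=v_i$ and
$\sigma+v:=\sigma\cup\{v\}$. Let $\bar\mu:=\mu_i|_B$ and
$\bar\nu:=\nu_{p(i)}|_B$; for $i=1$ let $\bar\nu(\emptyset):=r$. The table
$\bar\nu$ is integer. It is dominated by $\bar\mu$, by induction and because
$\bar\mu=\mu_{p(i)}|_B$ for $i>1$. Compute a plan $\bar\pi$ for this by linear
programming.

For $\sigma\in\II(B)$ let $\theta(\sigma):=\mu_i(\sigma+v)/\bar\mu(\sigma)$ if
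$\sigma+v$ is independent and $\bar\mu(\sigma)>0$, and $\theta(\sigma):=0$
otherwise. For $\tau\in\II(B)$ put
$$y(\tau)\ :=\ \sum_{\sigma\supseteq\tau}\bar\pi(\tau,\sigma)\,\theta(\sigma)\ ,$$
so that $0\leq y(\tau)\leq\bar\nu(\tau)$. If $y(\tau)>0$, then $\tau+v$ is
contained in an independent set $\sigma+v$ and is therefore independent. So we
may define
$$\nu_i(\tau+v):=\lfloor y(\tau)\rfloor\,,\qquad
  \nu_i(\tau):=\bar\nu(\tau)-\lfloor y(\tau)\rfloor\ .$$
This is an integer table on $K_i$ with $\nu_i|_B=\bar\nu$.

To see that it is dominated by $\mu_i$, let
$\kappa(\tau):=\lfloor y(\tau)\rfloor/y(\tau)$, with $\kappa(\tau):=0$ if
$y(\tau)=0$. For $\tau\subseteq\sigma$ in $\II(B)$ put
\begin{align*}
\pi(\tau,\sigma)&:=\bar\pi(\tau,\sigma)\,(1-\theta(\sigma))\,,\\
\pi(\tau+v,\sigma+v)&:=\bar\pi(\tau,\sigma)\,\theta(\sigma)\,\kappa(\tau)\,,\\
\pi(\tau,\sigma+v)&:=\bar\pi(\tau,\sigma)\,\theta(\sigma)\,(1-\kappa(\tau))\ .
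\end{align*}
Summing over the first argument gives
$\bar\mu(\sigma)(1-\theta(\sigma))=\mu_i(\sigma)$ at $\sigma$, and
$\bar\mu(\sigma)\theta(\sigma)=\mu_i(\sigma+v)$ at $\sigma+v$. Summing over the
second argument gives $\kappa(\tau)y(\tau)=\nu_i(\tau+v)$ at $\tau+v$, and
$\bar\nu(\tau)-\kappa(\tau)y(\tau)=\nu_i(\tau)$ at $\tau$. So $\pi$ is a plan.

Finally, $\sum_\tau y(\tau)=\sum_\sigma\bar\mu(\sigma)\theta(\sigma)=\ell_i(\mu)$.
There are at most $2^k$ sets $\tau$, and each floor loses less than $1$, which
gives the bound on the load. The numbers stay of polynomial size, because
$\bar\pi$ is computed afresh in each step from $\bar\mu$ and from integers
bounded by $r$.
\qed\end{proof}

\begin{proofof}{Theorem~\ref{thm:alg}}
Solve the linear program
$$\min\{\rho\mid\mu\in\rho Q,\ \ \ell_i(\mu)\geq w_{v_i}\text{ for all }i\}\ ,$$
which has at most $2^{k+1}n+1$ variables. Its optimum $\rho$ is at most
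$\chi_f(G,w)$, since a fractional coloring $\lambda$ gives the feasible point
$\sum_I\lambda_Ie(I)$. Assume $w\neq0$, let $r:=\lceil\rho\rceil$, and add
$(r-\rho)e(\emptyset)$ to the optimal $\mu$ to get a point of $rQ$.

Lemmas~\ref{lem:round} and~\ref{lem:dec} give $r$ independent sets which cover
each $v$ more than $w_v-2^k$ times, hence at least $w_v-(2^k-1)$ times. To cover
the rest, partition $V$ into $k+1$ independent sets and use each of them $2^k-1$
times.
\end{proofof}

Baker's layering \cite{Baker} turns the theorem into an asymptotic one for planar
graphs.

\begin{corollary}\label{cor:baker}
For planar $G$ and $0<\varepsilon\leq1$, a multicoloring with at most
$(1+\varepsilon)\chi_f(G,w)+2^{O(1/\varepsilon)}$ colors can be found in time
$2^{O(1/\varepsilon)}L^{O(1)}$. In particular, the gap on planar graphs is
$O(\chi_f/\log\chi_f)$ as $\chi_f=\chi_f(G,w)\to\infty$.
\end{corollary}
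\begin{proof}
Let $t:=\lceil1/\varepsilon\rceil+1$. For $j\in[t]$, let $G_j$ arise from $G$ by
deleting the breadth-first layers with index $j$ modulo $t$. A tree-decomposition
of $G_j$ of width $O(t)$ can be found in polynomial time \cite{Baker,Epp99}.
Give each vertex $v$ of $G_j$ the demand $\lceil w_v/(t-1)\rceil$. As planar
graphs are $5$-colorable, this instance has fractional chromatic number at most
$\chi_f(G,w)/(t-1)+5$. Apply Theorem~\ref{thm:alg} to the $t$ instances, using
disjoint sets of colors. Each vertex lies in $t-1$ of them, so its demand is met.
For the last claim take $\varepsilon=c/\log\chi_f$ with a large constant $c$.
\qed\end{proof}

\section{Treewidth Three: NP-completeness}\label{sec:three}

\begin{theorem}\label{thm:three}
Deciding whether $\chi(G,w)\leq r$ is \NP-complete on planar graphs of treewidth
at most three.
\end{theorem}

The demands prescribe the size of each set $C(v)$, but not the size of its
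intersection with the set $C(d)$ of a distinguished vertex $d$. We use these
intersection sizes as the variables of an integer program. The plan of hiding a
program in a table with prescribed marginals goes back to De Loera and Onn
\cite{DO06}, and the set operations below recall the integer expressions of
Stockmeyer and Meyer \cite{SM73}.

\subsection{Triangle systems}

\begin{definition}[Triangle system]
A {\em triangle system} consists of a connected graph $H$ whose vertices are
marked {\em light} or {\em heavy}, and integer bounds $l_v\leq u_v$ for its
vertices. Unless $H$ is a single vertex, each of its blocks is either a triangle
with exactly one heavy vertex, or a sun with light inner vertices and heavy tips.
Let $\TT$ consist of the triangle blocks and the outer triangles of the suns.
A {\em solution} is a vector $\xi\in\Z^{V(H)}$ with $l\leq\xi\leq u$ and
$\sum_{v\in T}\xi_v=0$ for all $T\in\TT$.
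\end{definition}

The graph $H$ is chordal and outerplanar, since its blocks are. The three
equations of a sun are equivalent to
\begin{equation}\label{eq:sun}
\xi_b=-\xi_{a'}-\xi_c\,,\qquad \xi_a=-\xi_{b'}-\xi_c\,,\qquad
\xi_{c'}=\xi_{a'}+\xi_{b'}+2\xi_c\ .
\end{equation}

\begin{lemma}\label{lem:system}
Deciding whether a triangle system has a solution is \NP-hard.
\end{lemma}
\begin{proof}
We reduce from the \NP-complete {\sc Set Splitting} problem \cite{GJ79}: given a
nonempty family $\mathcal E$ of subsets of $[p]$, each of size at least two, is
there a vector $\beta\in\{0,1\}^p$ which is constant on no member of $\mathcal E$?

Let $U:=4^{p+1}$. Every vertex gets the bounds $[-U,U]$ unless stated otherwise.
A system with a distinguished heavy {\em root} is said to {\em represent} the set
of values that its solutions take at the root. A single heavy vertex represents
any given interval of integers. Suppose that disjoint systems with roots $y$ and
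$z$ represent sets $Y,Z\subseteq[-U,U]$. Then we can represent the following sets,
provided they lie in $[-U,U]$.
\begin{itemize}
\item $Y\cap Z$: identify $y$ with $z$ and intersect their bounds.
\item $Y+Z$: add a sun with $a'=y$ and $b'=z$, and fix $\xi_c=0$. The new root is
$c'$, and $\xi_{c'}=\xi_y+\xi_z$ by \eqref{eq:sun}.
\item $-2Z$: add a sun with $\xi_{a'}=\xi_{b'}=0$, and a triangle $\{z,c,c_0\}$
with a new light vertex $c_0$ and $\xi_{c_0}=0$. The new root is $c'$. We have
$\xi_c=-\xi_z$, and $\xi_{c'}=-2\xi_z$ by \eqref{eq:sun}.
\end{itemize}
In each case the new light vertices take values in $\{0,\pm\xi_y,\pm\xi_z\}$, so
their bounds hold. New blocks are attached at cut vertices only, so the result is
a triangle system.

Applying the last operation $2i$ times to $\{0,1\}$ gives $\{0,4^i\}$. Hence, for
each $e\in\mathcal E$, a system of size $O(p^2)$ represents
$$X_e\ :=\ \bigg(\Big(\sum_{i\in e}\{0,4^i\}\Big)\cap
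 \Big[1,\ \sum_{i\in e}4^i-1\Big]\bigg)\ +\sum_{i\in[p]\setminus e}\{0,4^i\}\ .$$
All sets arising on the way lie in $[-U,U]$. The set $X_e$ consists of the numbers
$\sum_i\beta_i4^i$ for which $\beta\in\{0,1\}^p$ is not constant on $e$. Such a
number determines $\beta$. So the system representing
$\bigcap_{e\in\mathcal E}X_e$ has a solution if and only if $\mathcal E$ can be
split.
\qed\end{proof}

\subsection{From triangle systems to multicoloring}

We give the reduction with a scaling factor $N$ and with $g$ spare colors. Here we
need only $N=1$ and $g=0$; the general case is used in Section~\ref{sec:lower}.

Fix a triangle system and a positive integer $N$. Let $U\geq1$ be the largest
absolute value of a bound, and put $M:=3U$ and $r:=8MN$. Let $h_v:=M$ for light
$v$ and $h_v:=2M$ for heavy $v$, so that $\sum_{v\in T}h_v=4M$ for $T\in\TT$.

The graph $G$ consists of $H$, a new vertex $d$, and for each $v\in V(H)$ two new
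paths $d,p_v,v$ and $d,d_v,q_v,v$. The demands are
\begin{gather*}
w_v:=2Nh_v\,,\qquad w_d:=w_{d_v}:=r/2\,,\\
w_{p_v}:=N(4M-h_v+l_v)\,,\qquad w_{q_v}:=N(4M-h_v-u_v)\ .
\end{gather*}
They are all positive, and each $T\in\TT$ has total demand $r$.

Joining $d$ to all vertices of the outerplanar graph $H$ gives a planar graph of
treewidth at most three, and $G$ arises from it by replacing each edge $dv$ with
two parallel paths. So $G$ is planar, and it has a tree-decomposition of width at
most three in which each pair $\{v,d\}$, $v\in V(H)$, lies in a bag.

For a multicoloring $C$ and $v\in V(H)$, write $x_v:=|C(v)\cap C(d)|-Nh_v$.

\begin{lemma}\label{lem:red}
{\rm(a)} If $\xi$ is a solution of the system, then $(G,w)$ has an
$r$-multicoloring with $x=N\xi$.

\noindent{\rm(b)} Every $(r+g)$-multicoloring of $(G,w)$, $g\geq0$, satisfies
$$Nl_v-g\leq x_v\leq Nu_v+g\quad(v\in V(H)),\qquad
 \Big|\sum_{v\in T}x_v\Big|\leq g\quad(T\in\TT)\ .$$
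\end{lemma}
\begin{proof}
(a) Let $C(d)=D$ be any set of $r/2=4MN$ colors. Consider the two nonnegative
demand vectors $N(h+\xi)$ and $N(h-\xi)$ on $H$. Under either of them, a triangle
of $\TT$ has total demand $4MN$, the inner triangle of a sun has at most
$N(3M+3U)=4MN$, and a single vertex has less. Every maximal clique of $H$ is of
one of these kinds. As $H$ is chordal, the first vector can be served from $D$
and the second from $[r]\setminus D$. Together they multicolor $H$ with demands
$w$, and $x=N\xi$.

Let $C(d_v):=[r]\setminus D$. The number of colors then available to $p_v$ is
$N(4M-h_v+\xi_v)\geq w_{p_v}$, and the number available to $q_v$ is
$N(4M-h_v-\xi_v)\geq w_{q_v}$.

(b) Since $C(p_v)$ avoids $C(v)\cup C(d)$, we have
$$|C(v)\cap C(d)|\ \geq\ w_{p_v}+w_v+r/2-(r+g)\ =\ N(h_v+l_v)-g\ .$$
In the same way $q_v$ gives $|C(v)\cap C(d_v)|\geq N(h_v-u_v)-g$. As $C(d_v)$
avoids $C(d)$, this yields $|C(v)\cap C(d)|\leq N(h_v+u_v)+g$. Finally, a triangle
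$T\in\TT$ uses all but $g$ of the colors, each once. So it uses between $r/2-g$
and $r/2$ colors of $C(d)$, and $r/2=N\sum_{v\in T}h_v$.
\qed\end{proof}

\begin{proofof}{Theorem~\ref{thm:three}}
By Lemma~\ref{lem:dec}, an integer point of $rQ$ with loads at least $w$ is a
certificate, so the problem is in \NP. By Lemma~\ref{lem:red} with $N=1$ and
$g=0$, a triangle system has a solution if and only if $\chi(G,w)\leq r$.
Hardness follows from Lemma~\ref{lem:system}.
\end{proofof}

\section{Lower Bounds on the Additive Error}\label{sec:lower}

With spare colors, the equations of Lemma~\ref{lem:red} hold only approximately,
and each doubling amplifies the error. We repair this with a gadget which forces
every $x_v$ to be close to a multiple of $N$. It rests on a second use of the sun,
as a gate for addition modulo two.

\subsection{Parity networks}

A {\em parity network} is a circuit with inputs $c_1,\dots,c_t$ in which each gate
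adds two distinct wires modulo two. Here a {\em wire} is an input or the output of
a gate. Each wire {\em carries} a set $A\subseteq[t]$, meaning that on input
$b\in\F_2^t$ its value is $b(A):=\sum_{i\in A}b_i$.

The {\em graph} of the network has a vertex for each wire. For each gate it has a
sun, whose inner vertices are new and whose tips are the three wires of the gate.
For $b\in\F_2^t$, let $I(b)$ consist of the wires of value $0$ and of the inner
vertices both of whose neighboring tips have value $1$. At each gate either none
or exactly two of the tips have value $1$, so $I(b)$ is independent.

\begin{lemma}\label{lem:network}
Give the graph of a parity network demands such that each outer triangle has total
demand $r$, and let $C$ be an $(r+g)$-multicoloring. For a color $j$ define
$b^j\in\F_2^t$ by $b^j_i=0$ if and only if $j\in C(c_i)$. If a wire of demand $r/2$
carries $A$ and depends on at most $s$ gates, then
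$$\Big|\sum_{j=1}^{r+g}(-1)^{b^j(A)}\Big|\ \leq\ (6s+1)g\ .$$
\end{lemma}
\begin{proof}
Suppose a color appears on all three outer triangles of a sun. If it is on no
inner vertex, it is on all three tips. Otherwise it is on exactly one inner vertex
and exactly one tip. In both cases it misses an even number of tips.

Each outer triangle misses exactly $g$ colors. Let $y$ be the given wire. By
induction over the gates on which $y$ depends, all but at most $3sg$ colors $j$
satisfy $j\in C(y)\Leftrightarrow b^j(A)=0$. Counting $+1$ for the colors in $C(y)$
and $-1$ for the others gives $-g$, and each exceptional color changes the sum by
at most $2$.
\qed\end{proof}

The next lemma is the usual lower bound argument for the discrepancy of Hadamard
matrices, see \cite{Spe85}.

\begin{lemma}\label{lem:parseval}
Let $N=2^m$ and $f:\F_2^m\to\Z$. Suppose that
$\hat f(A):=\sum_\beta f(\beta)(-1)^{\beta(A)}$ has absolute value at most $\eta$
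for all nonempty $A\subseteq[m]$. Then $z:=\sum_\beta f(\beta)$ is within
$2\eta^2$ of a multiple of $N$.
\end{lemma}
\begin{proof}
By Parseval's identity,
$\sum_\beta(f(\beta)-z/N)^2=\frac1N\sum_{A\neq\emptyset}\hat f(A)^2\leq\eta^2$.
Let $q$ be an integer nearest to $z/N$ and let $\delta:=|z/N-q|\leq1/2$. Since $f$
is integer,
$$\sum_\beta(f(\beta)-z/N)^2=\sum_\beta(f(\beta)-q)^2-N\delta^2
 \geq\sum_\beta|f(\beta)-q|-N\delta^2\geq N\delta(1-\delta)\ .$$
Hence $|z-Nq|=N\delta\leq2\eta^2$.
\qed\end{proof}

\subsection{Hardness for fixed treewidth}

Put $g_k:=\lfloor2^{k/2}/(200k)\rfloor$.

\begin{theorem}\label{thm:hard}
For every fixed $k\geq3$, it is \NP-hard to distinguish $\chi(G,w)\leq r$ from
$\chi(G,w)>r+g_k$ on graphs of treewidth at most $k$.
\end{theorem}
\begin{proof}
For $k\leq6$ we have $g_k=0$, and this is Theorem~\ref{thm:three}. Let $k\geq7$,
$m:=k-6$, $N:=2^m$ and $g:=g_k$. Given a triangle system, start with the instance
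$(G,w,r)$ of Lemma~\ref{lem:red} for this $N$.

\smallskip{\em The gadget.}
For each $v\in V(H)$ we add the graph of the following network. Its inputs are new
vertices $c_1,\dots,c_m$ of demand $r/2$, together with $c_{m+1}:=v$ and
$c_{m+2}:=d$. For each $A\subseteq[m+2]$ which meets $[m]$ there is a wire $y_A$
of demand $r/2$ which carries $A$. For $A=\{i\}$ this is $c_i$. For $|A|\geq2$,
let $i:=\max A$ and $A':=A\setminus\{i\}$. Then $A'$ meets $[m]$, and $y_A$ is the
output of a gate adding $y_{A'}$ and $c_i$. In the sun of this gate, the two inner
vertices adjacent to $c_i$ have demand $(r-w_{c_i})/2$ and the third has demand
$w_{c_i}/2$. These are integers, and each outer triangle has total demand $r$.
Note that no wire carries $\{m+1,m+2\}$, as its demand would prescribe $x_v$.

The gadget has $2^{O(k)}$ vertices. To decompose it, take a root bag with all the
inputs. For each $A$ with $|A|\geq2$, take a bag with the inputs, $y_A$, $y_{A'}$
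and the three inner vertices of the gate. Attach it to the bag of $A'$, or to the
root bag if $|A'|=1$. Attach the root bag to a bag of $G$ containing $v$ and $d$.
The new bags have at most $m+7$ vertices, so the whole graph has treewidth at
most $k$.

\smallskip{\em A solution gives an $r$-multicoloring.}
Take the multicoloring of Lemma~\ref{lem:red}(a) and fix $v$. The sets $C(v)$ and
$C(d)$ determine the bits $b^j_{m+1},b^j_{m+2}$ of each color $j$, and so divide
$[r]$ into four classes. Their sizes are multiples of $N$, because $r$, $w_v$,
$w_d$ and $x_v$ are. Choose the first $m$ bits so that within each class all
vectors of $\F_2^m$ occur equally often, and give color $j$ to the vertices of
$I(b^j)$. Each of $c_1,\dots,c_m$ gets $r/2$ colors.

Let $|A|\geq2$ and $i=\max A$. Flipping the bit $\min A\in[m]$ preserves the
multiset of the vectors $b^j$, keeps the value of $c_i$, and changes the values of
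$y_{A'}$ and $y_A$. So among the colors giving $c_i$ a fixed value, exactly half
give $y_{A'}$ the value $0$. It follows that $y_A$ and the three inner vertices
get exactly their demands.

\smallskip{\em An $(r+g)$-multicoloring gives a solution.}
Fix $v$. Each wire $y_A$ depends on at most $m+1$ gates. By
Lemma~\ref{lem:network}, for all $A$ meeting $[m]$,
$$\Big|\sum_j(-1)^{b^j(A)}\Big|\ \leq\ \eta:=(6m+7)g\ .$$
Since $2^{k/2}=8\sqrt N$, we have $g\leq\sqrt N/(25k)$. Therefore $g\leq N/8$ and
$\eta\leq\sqrt N/4$.

For $\beta\in\F_2^m$, let $f(\beta)$ count the colors $j\in C(v)\cap C(d)$ whose
first $m$ bits are $\beta$. These colors have $b^j_{m+1}=b^j_{m+2}=0$, so for
nonempty $A\subseteq[m]$,
$$|\hat f(A)|\ =\ \Big|\frac14\sum_{E\subseteq\{m+1,m+2\}}\ \sum_j
 (-1)^{b^j(A\cup E)}\Big|\ \leq\ \eta\ .$$
By Lemma~\ref{lem:parseval}, $|C(v)\cap C(d)|$ is within $N/8$ of a multiple of
$N$. So there is an integer $\xi_v$ with $|x_v-N\xi_v|\leq N/8$.

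Now apply Lemma~\ref{lem:red}(b). It gives
$Nl_v-N/4\leq N\xi_v\leq Nu_v+N/4$ for all $v$, and
$|N\sum_{v\in T}\xi_v|\leq N/2$ for all $T\in\TT$. As $\xi$ is integer, it is a
solution of the system. The theorem follows from Lemma~\ref{lem:system}.
\qed\end{proof}

\begin{corollary}\label{cor:gap}
For every $k\geq3$ there is an instance of treewidth at most $k$ whose gap
exceeds $g_k$.
\end{corollary}
\begin{proof}
Consider a single sun with $\xi_{a'}=\xi_{b'}=0$, $\xi_{c'}=1$, and bounds $[-1,1]$
on the inner vertices. By \eqref{eq:sun} it has no solution, so the instance
$(G,w,r)$ built from it in the proof of Theorem~\ref{thm:hard} has
$\chi(G,w)>r+g_k$. Doubling all bounds makes the system solvable and turns the
instance into $(G,2w,2r)$. Thus $\chi(G,2w)\leq2r$, and $\chi_f(G,w)\leq r$.
\qed\end{proof}

\subsection{Planar graphs and minor-closed classes}

\begin{theorem}\label{thm:planar}
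For every $m\geq3$ there is a planar graph $G$ with demands $w$ such that
$\chi_f(G,w)=2^{m-1}$ and the gap is at least $2^{m/2}/(40m^3)$.
\end{theorem}
\begin{proof}
We first draw, without crossings, a parity network with $m$ inputs such that
\begin{enumerate}
\item[(i)] the three wires of each gate carry distinct nonempty sets;
\item[(ii)] each nonempty $A\subseteq[m]$ is carried by a wire which depends on at
most $2m^3$ gates.
\end{enumerate}
Wires are drawn downwards as curves which may fork. Two neighboring curves $y,z$
carrying distinct nonempty sets can be exchanged by the standard crossover
\cite{McC81}: compute $s=y+z$ between them, then $y+s$ on the left and $s+z$ on
the right. A list of $t\leq m$ neighboring curves, carrying distinct nonempty sets,
can thus be turned into two copies of the list lying side by side. Fork each
curve, and then perform $t(t-1)/2$ exchanges, none of them between the two copies
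of one curve.

We proceed in $m$ rounds, starting with the list of inputs. Before round $i$, each
list has the form $(y,c_i,\dots,c_m)$. Here $c_j$ stands for a wire carrying
$\{j\}$, and $y$ is absent or carries a nonempty subset of $[i-1]$. In round $i$
we duplicate each list. In the left copy we end the curve $c_i$. In the right copy
we replace $y$ and $c_i$ by their sum, or let $c_i$ become $y$ if $y$ is absent.
This takes at most $3m(m-1)/2+1\leq2m^2$ gates per list. After round $m$, each
nonempty set is carried by the wire $y$ of some list, and (i) and (ii) hold.

Contract the curves of each wire to a point, and draw the inner triangle of each
sun in a small disc at its gate. This shows that the graph $G$ of the network is
planar. Let $N:=2^m$ and $r:=N/2$. Give the wires demand $r/2$ and the inner
vertices demand $r/4$, so that each outer triangle has total demand $r$. By (i),
each wire lies in $N/2$ of the sets $I(b)$ and each inner vertex in $N/4$ of them.
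Taking every $I(b)$ with multiplicity $1/2$ shows that $\chi_f(G,w)=r$.

Let $\chi(G,w)=r+g$. We may assume $g\leq N/4$, so that $r+g$ is at distance at
least $N/4$ from all multiples of $N$. In an optimal multicoloring let $f(\beta)$
be the number of colors $j$ with $b^j=\beta$. By (ii) and Lemma~\ref{lem:network},
$|\hat f(A)|\leq13m^3g$ for all nonempty $A$. Lemma~\ref{lem:parseval} gives
$2(13m^3g)^2\geq N/4$, and hence $g\geq\sqrt N/(40m^3)$.
\qed\end{proof}

The two bounds of Kilakos and Marcotte \cite{KM97}, for the excluded minors $K_4$
and the $4$-wheel, are thus the first cases of the following dichotomy.

\begin{corollary}\label{cor:minor}
Let $\mathcal C$ be a minor-closed class of graphs. The gap is bounded over all
$G\in\mathcal C$ and all demands if and only if some planar graph is not in
$\mathcal C$.
\end{corollary}
\begin{proof}
A minor-closed class which excludes a planar graph has bounded treewidth
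\cite{RS86}, so Theorem~\ref{thm:alg} applies. Any other minor-closed class
contains the graphs of Theorem~\ref{thm:planar}.
\qed\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

Multicoloring is polynomial for treewidth at most two and \NP-complete for every
larger fixed treewidth. The following questions remain.

\smallskip
\textbf{The exponent. } The largest gap at treewidth $k\geq3$ lies between
$2^{k/2}/(200k)$ and $(k+1)2^k$. So does the best additive error achievable in
polynomial time, unless $\PP=\NP$. Lemma~\ref{lem:round} rounds every entry down
and makes no use of cancellation. Can discrepancy methods bring the upper bound
down to $2^{k/2}k^{O(1)}$?

\smallskip
\textbf{Treewidth three. } Here our upper bound on the error is $28$ and our lower
bound is $1$. Is one extra color always enough?

\smallskip
\textbf{Planar graphs. } By Corollary~\ref{cor:baker} and
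Theorem~\ref{thm:planar}, the worst gap on planar graphs grows at most like
$\chi_f/\log\chi_f$ and at least like $\sqrt{\chi_f}/\log^3\chi_f$. What is its
true order?

\smallskip
\textbf{Edge demands. } Suns are not line graphs of multigraphs in a way that we
know how to exploit, and our reductions do not apply to edge coloring. Is the
chromatic index of a multigraph of bounded treewidth, with multiplicities in
binary, computable in polynomial time?

\begin{thebibliography}{99}

\bibitem{Baker}
B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs.
{\em J. ACM}, 41:153--180, 1994.

\bibitem{Bod96}
H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small
treewidth. {\em SIAM J. Comput.}, 25:1305--1317, 1996.

\bibitem{DO06}
J.~A. De~Loera and S.~Onn. All linear and integer programs are slim 3-way
transportation programs. {\em SIAM J. Optim.}, 17:806--821, 2006.

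\bibitem{Epp99}
D.~Eppstein. Subgraph isomorphism in planar graphs and related problems.
{\em J. Graph Algorithms Appl.}, 3(3):1--27, 1999.

\bibitem{FL81}
W.~Fernandez de~la Vega and G.~S. Lueker. Bin packing can be solved within
$1+\varepsilon$ in linear time. {\em Combinatorica}, 1:349--355, 1981.

\bibitem{GHKO}
J.~Gajarsk\'y, P.~Hlin\v en\'y, M.~Kouteck\'y, and S.~Onn. Parameterized shifted
combinatorial optimization. {\em J. Comput. Syst. Sci.}, 99:53--71, 2019.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson. {\em Computers and Intractability}. Freeman, 1979.

\bibitem{HK02}
M.~M. Halld\'orsson and G.~Kortsarz. Tools for multicoloring with applications to
planar graphs and partial $k$-trees. {\em J. Algorithms}, 42:334--366, 2002.

\bibitem{HK04}
M.~M. Halld\'orsson and G.~Kortsarz. Multicoloring: problems and techniques. In
{\em MFCS 2004}, LNCS 3153, pages 25--41. Springer, 2004.

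\bibitem{INZ03}
T.~Ito, T.~Nishizeki, and X.~Zhou. Algorithms for multicolorings of partial
$k$-trees. {\em IEICE Trans. Inf. Syst.}, E86-D:191--200, 2003.

\bibitem{KM97}
K.~Kilakos and O.~Marcotte. Fractional and integral colourings.
{\em Math. Program.}, 76:333--347, 1997.

\bibitem{KKT}
P.~Kolman, M.~Kouteck\'y, and H.~R. Tiwary. Extension complexity, MSO logic, and
treewidth. {\em Discrete Math. Theor. Comput. Sci.}, 22(4), 2020.

\bibitem{McC81}
W.~F. McColl. Planar crossovers. {\em IEEE Trans. Comput.}, 30:223--225, 1981.

\bibitem{MR00}
C.~McDiarmid and B.~Reed. Channel assignment and weighted coloring.
{\em Networks}, 36:114--117, 2000.

\bibitem{RS86}
N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph.
{\em J. Combin. Theory Ser. B}, 41:92--114, 1986.

\bibitem{Spe85}
J.~Spencer. Six standard deviations suffice. {\em Trans. Amer. Math. Soc.},
289:679--706, 1985.

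\bibitem{SM73}
L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In
{\em STOC 1973}, pages 1--9. ACM, 1973.

\bibitem{WJ08}
M.~J. Wainwright and M.~I. Jordan. Graphical models, exponential families, and
variational inference. {\em Found. Trends Mach. Learn.}, 1:1--305, 2008.

\bibitem{ZN04}
X.~Zhou and T.~Nishizeki. Multicolorings of series-parallel graphs.
{\em Algorithmica}, 38:271--297, 2004.

\end{thebibliography}

\end{document}
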